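\documentclass[reqno,a4paper,10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,array}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ep}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\frh}{\mathfrak{h}}
\newcommand{\frd}{\mathfrak{d}}
\newcommand{\hM}{\widehat{M}}

\title[Supersymmetric NS-NS evolution flows in arbitrary dimension]
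{Supersymmetric NS-NS evolution flows in arbitrary dimension\\
and their rigidity on compact Cauchy hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Cauchy problem for supersymmetric solutions of NS-NS supergravity in every dimension. We prove that the second-order and the supersymmetric evolution flows agree on all initial data admissible to both, and that every supersymmetric solution with a compact Cauchy hypersurface is an open subset of a static product. Both facts were known in dimension four. As a consequence we settle Shahbazi's finite-dimensionality conjecture for the NS-NS system. The moduli space of admissible initial data on a compact manifold is locally finite-dimensional once data on different Cauchy hypersurfaces of the same solution are identified, and this fails without the identification or without compactness. The main tool is a splitting theorem for spatially compact space-times with a causal Killing field, which allows a non-gradient weight and needs no completeness assumption.
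\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a connected, oriented and spin manifold of dimension $m+1\geq 3$. The subject of this article is the globally hyperbolic regime of the \emph{NS-NS system}:
\begin{equation}
\label{eq:NS}
\Ric+\nabla\varphi-\tfrac12 H\circ H=0\, ,\qquad \delta H+\iota_\varphi H=0\, ,\qquad \delta\varphi+|\varphi|^2=|H|^2
\end{equation}
for a time-oriented Lorentzian metric $g$, a closed three-form $H$ and a closed one-form $\varphi$, together with its \emph{Killing spinor equations}:
\begin{equation}
\label{eq:KSE}
\nabla^+\varepsilon=0\, ,\qquad \varphi\cdot\varepsilon=H\cdot\varepsilon\, .
\end{equation}
Here $\varepsilon$ is a spinor and $\nabla^+$ is the metric connection with skew torsion $H$. Each of the two systems induces an evolution flow and a set of constraint equations on a Cauchy hypersurface $\Sigma$. We call initial data \emph{admissible} if they satisfy both sets of constraints.

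\subsection*{Supersymmetric initial data and earlier work}

The comparison of the two flows was begun by Shahbazi \cite{Sh1}. The final theorem of that dissertation gives a first compatibility criterion in dimension four, and two conjectures are proposed there:
\begin{itemize}
\item[(I)] The supersymmetric flow of admissible initial data solves the NS-NS system \cite[Chapter 6]{Sh1}.
\item[(II)] The moduli space of admissible initial data modulo isomorphism is locally finite-dimensional \cite[Chapter 1]{Sh1}.
\end{itemize}

The closest result to ours is the recent article \cite{Sh2}. It proves (I) in dimension four, and shows that a four-dimensional supersymmetric solution with a compact Cauchy hypersurface is flat and has $H=0$. The argument relies on the global coframe determined by a spinor in that dimension, and on a foliation of $\Sigma$ by flat surfaces. Neither is available in higher dimensions, where the conclusion itself is false (Example \ref{ep:hopf}). The Cauchy problem for \eqref{eq:NS} alone was solved in every dimension by Schiller \cite{Sc}, and that for Levi-Civita parallel null spinors by Baum, Leistner and Lischewski \cite{BLL,Li}. Ammann, Gl\"ockle and Kr\"oncke \cite{AGK} proved a local product theorem for spatially compact pp-waves with null Ricci curvature under the dominant energy condition. In their setting the null vector field is Levi-Civita parallel.

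\subsection*{Main results}

We treat all dimensions and all spinors, whether their Dirac current is null or timelike, with no assumption on the cohomology classes of $H$ and $\varphi$.

\begin{thm}
\label{thm:main}
Let $m\geq2$.
\begin{enumerate}
\item Conjecture {\rm (I)} holds. Moreover, every admissible initial datum has a globally hyperbolic NS-NS development, and every such development is supersymmetric.
\item Every supersymmetric NS-NS solution with a compact Cauchy hypersurface $\Sigma$ is an open subset of a solution of the form:
\[
\big(\R\times\Sigma\, ,\ g=-\dd\tau^2+h\, ,\ H=H_\Sigma\, ,\ \varphi=\psi\,\dd\tau+\varphi_\Sigma\big)
\]
where $\psi\in\R$ and $(h,H_\Sigma,\varphi_\Sigma)$ is a steady generalized Ricci soliton on $\Sigma$. If $\varphi$ is exact, then $H=0$, $\varphi=0$ and $h$ is a Ricci-flat metric with a parallel spinor.
\item If $\Sigma$ is compact, the admissible initial data form a locally finite-dimensional space modulo isomorphism and change of Cauchy hypersurface. Modulo isomorphism alone they form an infinite-dimensional space at every point. For complete non-compact $\Sigma$ both spaces can be infinite-dimensional.
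\end{enumerate}
\end{thm}

Thus Conjecture (II) is false as literally stated, but on a compact manifold the choice of Cauchy hypersurface is the only source of infinitely many parameters. The article is organized as follows.

\begin{itemize}
\item In Section \ref{sec:system} we fix conventions and prove two identities for the Dirac operator of the theory. They are known from generalized geometry \cite{CSW}, and the second goes back to Bismut \cite{Bi}.

\item In Section \ref{sec:flow} we prove part (1). Developments are constructed as Killing developments in the sense of Beig and Chru\'sciel \cite{BC}, as is done in dimension four in \cite{Sh2}. The existence theorem of \cite{Sc} is not needed.

\item Section \ref{sec:splitting} is the core of the article and makes no use of spinors. Theorem \ref{thm:splitting} states that a spatially compact space-time with a nowhere vanishing causal Killing field is an open subset of a static product, provided that $\Ric+\nabla\varphi\geq0$ on timelike vectors for some invariant one-form $\varphi$. For $\varphi=0$ this is a case of Bartnik's splitting conjecture \cite{Ba3}, with the Killing field replacing the hypothesis of timelike completeness. For timelike Killing fields and $\varphi=0$ it follows from \cite{Ba3}, see \cite{GV,CFH} for timelike conformal fields. Null Killing fields were treated in dimension three in \cite{GLO}, assuming null completeness and the dominant energy condition. A proof of Bartnik's conjecture was announced in \cite{MO}, although the later article \cite{GLO} lists it as open. The weighted splitting theorems of \cite{Ca,WW} require $\varphi$ to be exact.

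\item In Section \ref{sec:moduli} we prove parts (2) and (3), and we indicate consequences for heterotic and eleven-dimensional supergravity.
\end{itemize}

\begin{center}
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|m{6.2cm}|m{4.8cm}|}
\hline
\textbf{Theorem} & \textbf{Description} & \textbf{Closest earlier result}\\
\hline
\ref{thm:compatibility} and \ref{thm:existence} & Compatibility of the two flows in every dimension. & Dimension four \cite{Sh1,Sh2}.\\
\hline
\ref{thm:splitting} & Splitting with a causal Killing field and a non-gradient weight. & Timelike fields \cite{Ba3}, null fields in dimension three \cite{GLO}.\\
\hline
\ref{thm:rigidity} & Spatially compact supersymmetric solutions are static. & Dimension four \cite{Sh2}, pp-waves \cite{AGK}.\\
\hline
\ref{thm:moduli} & Moduli of admissible initial data. & Conjecture (II) of \cite{Sh1}.\\
\hline
\end{tabular}
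\end{center}

\section{The NS-NS system and its supersymmetry conditions}
\label{sec:system}

We use signature $(-+\cdots+)$ and identify vectors with one-forms by means of $g$. The Levi-Civita connection is $\nabla$ and the scalar curvature is $s^g$. We denote by $(e_a)$ a local frame and by $(e^a)$ its dual, and we sum over repeated indices. We set $\iota_a=\iota_{e_a}$, $\iota^a=\iota_{e^a}$ and $\delta=-\iota^a\nabla_a$. Forms carry the determinant inner product, and $(H\circ H)(X,Y)=\langle\iota_XH,\iota_YH\rangle$.

Let $S$ be a bundle of irreducible complex Clifford modules, with the convention $v\cdot v=g(v,v)$. The real spinors of \cite{Sh1} are included by complexification. The bundle $S$ has a non-degenerate Hermitian pairing $\cB$ which is preserved by the lift of every metric connection, makes vectors skew-adjoint, and satisfies $i\cB(n\cdot\varepsilon,\varepsilon)>0$ whenever $n$ is future timelike and $\varepsilon\neq0$. We define:
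\[
\nabla^\pm_XY=\nabla_XY\pm\tfrac12H(X,Y,\cdot)\, ,\qquad \nabla^+_X\varepsilon=\nabla_X\varepsilon-\tfrac14\iota_XH\cdot\varepsilon\, .
\]

\begin{definition}
A \emph{configuration} is a triple $(g,H,\varphi)$ with $\dd H=0$ and $\dd\varphi=0$. It is a \emph{solution} if it satisfies \eqref{eq:NS}. It is \emph{supersymmetric} if \eqref{eq:KSE} has a non-zero solution $\varepsilon$, called a \emph{Killing spinor}.
\end{definition}

\begin{remark}
In \cite{Sh1} the forms $H$ and $\varphi$ are the curvatures of a curving on a bundle gerbe and of a circle-valued function. This restricts only their cohomology classes, which are determined on any Cauchy hypersurface $\Sigma$. The curvatures determine these objects, modulo isomorphism, up to the group $H^2(\Sigma,\mathrm{U}(1))\times\mathrm{U}(1)$, which is finite-dimensional for compact $\Sigma$. We therefore work with $H$ and $\varphi$ throughout.
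\end{remark}

Given a configuration, we introduce:
\[
E=\Ric+\nabla\varphi-\tfrac12H\circ H-\tfrac12(\delta H+\iota_\varphi H)\, ,\qquad \cR=s^g-2\delta\varphi-|\varphi|^2-\tfrac12|H|^2\, .
\]
Since $\tr E-\cR=\delta\varphi+|\varphi|^2-|H|^2$, the system \eqref{eq:NS} is equivalent to $E=0$ and $\cR=0$. The \emph{Dirac current} $V$ of a spinor $\varepsilon$ is the real vector field defined by $g(V,X)=-i\cB(X\cdot\varepsilon,\varepsilon)$.

\begin{lemma}
\label{lemma:current}
The Dirac current of a Killing spinor is nowhere vanishing, future causal and of constant norm, and it preserves $g$, $H$ and $\varphi$. If $\xi$ is a real vector with $\xi\cdot\varepsilon=0$, then $\xi$ is a multiple of $V$, and $\xi=0$ if $V$ is timelike.
\end{lemma}

\begin{proof}
The spinor $\varepsilon$ has no zeros. Hence $g(V,n)<0$ for every future timelike $n$, so $V$ is non-zero and future causal. For an arbitrary spinor we have:
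\begin{equation}
\label{eq:current}
\nabla V-\tfrac12\iota_VH=\nabla^+V\, ,\qquad \varphi(V)=\operatorname{Im}\cB\big((\varphi-H)\cdot\varepsilon,\varepsilon\big)\, ,
\end{equation}
where the second equation holds because three-forms are self-adjoint. For a Killing spinor both right-hand sides vanish. Thus $V$ is a Killing field of constant norm with $\iota_VH=\dd V$ and $\varphi(V)=0$, and Cartan's formula gives $\cL_VH=0$ and $\cL_V\varphi=0$. Finally, $\xi\cdot\varepsilon=0$ implies $g(\xi,\xi)=0$ and $g(\xi,V)=0$, which gives the last claim.
\end{proof}

Let $D_0=e^a\cdot\nabla_a$. We define the following operators, the second of which acts on spinor-valued one-forms $\Psi$:
\begin{equation}
\label{eq:D}
\begin{gathered}
D\varepsilon=D_0\varepsilon-\tfrac14H\cdot\varepsilon-\tfrac12\varphi\cdot\varepsilon=e^a\cdot\nabla^+_a\varepsilon-\tfrac12(\varphi-H)\cdot\varepsilon\, ,\\
(\cD\Psi)(X)=D(\Psi(X))-e^a\cdot\Psi(\nabla^-_aX)\, .
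\end{gathered}
\end{equation}

\begin{lemma}
\label{lemma:identities}
For every configuration and every spinor $\varepsilon$:
\begin{align}
(\cD\nabla^+\varepsilon)(X)-\nabla^+_XD\varepsilon&=\tfrac12E(X,\cdot)\cdot\varepsilon\, ,\label{eq:id1}\\
D^2\varepsilon-\tr(\nabla^+\nabla^+\varepsilon)+\nabla^+_\varphi\varepsilon&=-\tfrac14\cR\,\varepsilon\, .\label{eq:id2}
\end{align}
\end{lemma}

\begin{proof}
We compute at a point where $\nabla X=0$ and $\nabla e_a=0$. Put $\eta=\iota_XH$ and $H_a=\iota_aH$. Then:
\[
[D,\nabla^+_X]=[D_0,\nabla_X]-\tfrac14[D_0,\eta]+\tfrac14\nabla_XH+\tfrac12\nabla_X\varphi+\tfrac1{16}[H,\eta]+\tfrac18[\varphi,\eta]\, .
\]
Using $\dd H=0$, the commutators on the right are:
\begin{gather*}
[D_0,\nabla_X]=\tfrac12\Ric(X)\, ,\qquad [D_0,\eta]=\nabla_XH+\iota_X\delta H+2\,\iota^a\eta\cdot\nabla_a\, ,\\
[H,\eta]=2\,\iota^a\eta\wedge H_a\, ,\qquad [\varphi,\eta]=-2\,\iota_X\iota_\varphi H\, .
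\end{gather*}
Since $\nabla^-_aX=\frac12\iota_a\eta$, the remaining term in $(\cD\nabla^+\varepsilon)(X)$ is:
\[
\tfrac12\iota^a\eta\cdot\nabla^+_a\varepsilon=\tfrac12\iota^a\eta\cdot\nabla_a\varepsilon-\tfrac18\big(\iota^a\eta\wedge H_a+2(H\circ H)(X,\cdot)\big)\cdot\varepsilon\, .
\]
Adding these expressions gives \eqref{eq:id1}. Next, the formula $D_0^2=\tr\nabla\nabla-\frac14s^g$ and the closedness of $H$ and $\varphi$ give:
\begin{align*}
D^2&=Q-\tfrac14s^g+\tfrac12\delta\varphi+\tfrac14|\varphi|^2+\tfrac1{16}H\cdot H\, ,\\
\tr\nabla^+\nabla^+-\nabla^+_\varphi&=Q+\tfrac1{16}H^a\cdot H_a\, ,
\end{align*}
where $Q=\tr\nabla\nabla-\frac12H^a\cdot\nabla_a-\nabla_\varphi+\frac14(\delta H+\iota_\varphi H)$. Equation \eqref{eq:id2} follows, because $H\cdot H=-|H|^2+H^a\wedge H_a$ and $H^a\cdot H_a=-3|H|^2+H^a\wedge H_a$.
\end{proof}

\section{The supersymmetric NS-NS evolution flow}
\label{sec:flow}

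In this section we compare the two evolution problems. All Cauchy hypersurfaces are smooth and spacelike.

\subsection{The constraint equations}

Let $\Sigma$ be a spacelike hypersurface with future unit normal $n$. A configuration induces on $\Sigma$ the tuple $(h,K,H_\Sigma,c,\varphi_\Sigma,\psi)$. Here $h$, $H_\Sigma$ and $\varphi_\Sigma$ are the pull-backs of $g$, $H$ and $\varphi$, and:
\[
K(X,Y)=g(\nabla_Xn,Y)\, ,\qquad c=\iota_nH\, ,\qquad \psi=\varphi(n)\, .
\]
The tensor $\Theta$ of \cite{Sh1} is $-K$. The \emph{NS-NS constraints} are the equations:
\begin{equation}
\label{eq:constraints}
2E(n,n)+\cR=0\, ,\qquad E(X,n)=E(n,X)=0\quad\forall\,X\in T\Sigma\, .
\end{equation}
By the Gauss and Codazzi equations they involve only the induced tuple, and read:
\begin{gather*}
s^h+(\tr K-\psi)^2-|K|^2-2\delta\varphi_\Sigma-|\varphi_\Sigma|^2-\tfrac12(|H_\Sigma|^2+|c|^2)=0\, ,\\
\dv K-\dd(\tr K-\psi)-K(\varphi_\Sigma,\cdot)-\tfrac12\langle c,\iota_{\bullet}H_\Sigma\rangle=0\, ,\qquad \delta c+\iota_{\varphi_\Sigma}c=0\, .
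\end{gather*}
The \emph{supersymmetry constraints} for a section $\varepsilon_0$ of $S|_\Sigma$ are:
\begin{equation}
\label{eq:susyconstraints}
\nabla^+_X\varepsilon_0=0\quad\forall\,X\in T\Sigma\, ,\qquad (\varphi-H)\cdot\varepsilon_0=0\, .
\end{equation}
These too involve only the induced tuple, since $S|_\Sigma$ is the spinor bundle of $T\Sigma\oplus\R n$.

\begin{definition}
An \emph{admissible datum} on a connected spin manifold $\Sigma$ is a tuple $\frd=(h,K,H_\Sigma,c,\varphi_\Sigma,\psi,\varepsilon_0)$, with $H_\Sigma$ and $\varphi_\Sigma$ closed and $\varepsilon_0\neq0$, that satisfies \eqref{eq:constraints} and \eqref{eq:susyconstraints}. A \emph{development} of $\frd$ is a globally hyperbolic solution of \eqref{eq:NS} that has $\Sigma$ as a Cauchy hypersurface and induces the given tensors on it.
\end{definition}

\subsection{Compatibility of the two flows}

\begin{lemma}
\label{lemma:flow}
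Let $(M,g)$ have a Cauchy hypersurface $\Sigma$ and a nowhere vanishing future causal vector field $V$. The flow of $V$ identifies $M$ with an open neighbourhood of $\{0\}\times\Sigma$ in $\hM=\R\times\Sigma$, in such a way that $V=\partial_t$. Every $V$-invariant tensor on $M$ extends uniquely to a $t$-independent tensor on $\hM$.
\end{lemma}

\begin{proof}
Each maximal integral curve of $V$ is an inextendible causal curve. Hence it meets $\Sigma$ exactly once, and it does so transversally. This gives the identification. The set $M$ meets each line $\R\times\{x\}$ in an interval, so an invariant tensor is determined by its values along $\Sigma$.
\end{proof}

We will use the following standard fact \cite{Mu}. On a globally hyperbolic manifold, a linear first-order operator whose square is normally hyperbolic has a unique smooth element in its kernel with prescribed smooth restriction to a Cauchy hypersurface. By finite propagation speed, no condition on the support is needed. This applies to both $D$ and $\cD$.

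\begin{thm}
\label{thm:compatibility}
Let $(g,H,\varphi)$ be a globally hyperbolic configuration with Cauchy hypersurface $\Sigma$.
\begin{enumerate}
\item Suppose that it has a Killing spinor, with Dirac current $V$. Then $\cR=0$ and $E=\beta\otimes V$ for a one-form $\beta$, which vanishes if $V$ is timelike. The configuration is a solution if and only if \eqref{eq:constraints} holds on $\Sigma$.
\item Suppose that it is a solution. Then restriction to $\Sigma$ is a bijection from the solutions of \eqref{eq:KSE} onto the solutions of \eqref{eq:susyconstraints}.
\end{enumerate}
\end{thm}

\begin{proof}
(1) A Killing spinor satisfies $D\varepsilon=0$. Lemma \ref{lemma:identities} gives $\cR=0$ and $E(X,\cdot)\cdot\varepsilon=0$ for all $X$, and Lemma \ref{lemma:current} gives the form of $E$. If \eqref{eq:constraints} holds, then $g(V,n)\beta=E(\cdot,n)=0$ along $\Sigma$, so $E$ vanishes along $\Sigma$. Since $E$ is $V$-invariant, it vanishes everywhere by Lemma \ref{lemma:flow}. The converse is clear.

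(2) Restriction is injective because Killing spinors are parallel. Given a solution $\varepsilon_0$ of \eqref{eq:susyconstraints}, solve $D\varepsilon=0$ with $\varepsilon|_\Sigma=\varepsilon_0$ and set $\Psi=\nabla^+\varepsilon$. Along $\Sigma$ we have $\Psi|_{T\Sigma}=0$, and \eqref{eq:D} gives $n\cdot\Psi(n)=0$. Hence $\Psi$ vanishes along $\Sigma$. By \eqref{eq:id1} we have $\cD\Psi=0$, so $\Psi=0$ on $M$. Then \eqref{eq:D} gives $(\varphi-H)\cdot\varepsilon=0$.
\end{proof}

Let $\frd$ be an admissible datum, and write the Dirac current of $\varepsilon_0$ as $Nn+Y$, with $Y\in T\Sigma$ and $N>0$. The \emph{Killing development} of $\frd$ is $\hM=\R\times\Sigma$, equipped with the $t$-independent tensors that are given along $\{0\}\times\Sigma$ by:
\[
g=h-n\otimes n\, ,\qquad H=H_\Sigma-n\wedge c\, ,\qquad \varphi=\varphi_\Sigma-\psi\,n\, ,
\]
under the identification $\partial_t=Nn+Y$.

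\begin{thm}
\label{thm:existence}
The Killing development of an admissible datum $\frd$ is a solution of \eqref{eq:NS} that induces the tensors of $\frd$ on $\Sigma$. In particular, $\frd$ has a development. Every development of $\frd$ is supersymmetric and embeds as an open subset of the Killing development.
\end{thm}

\begin{proof}
On a neighbourhood of $\{r=0\}$ in $\R\times\Sigma$ consider the auxiliary configuration:
\[
g=-\dd r^2+h+2rK+r^2K'\, ,\quad H=H_\Sigma+\dd(rc+\tfrac12r^2c')\, ,\quad \varphi=\varphi_\Sigma+\dd(r\psi+\tfrac12r^2\psi')\, ,
\]
where $K'$ is a symmetric tensor, $c'$ is a two-form and $\psi'$ is a function on $\Sigma$. It induces the tensors of $\frd$. Up to terms that depend only on $\frd$, at $r=0$ we have $E|_{T\Sigma\times T\Sigma}=K'-\frac12c'$ and $E(n,n)=\psi'-\tr K'$. We choose $(K',c',\psi')$ so that these components of $E$ vanish. By \eqref{eq:constraints}, all of $E$ and $\cR$ then vanish along $\Sigma$.

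Clifford multiplication by $n$ is invertible, so we can extend $\varepsilon_0$ to a spinor $\varepsilon$ with $D\varepsilon=O(r^2)$. As in the previous proof, $\Psi=\nabla^+\varepsilon$ vanishes along $\Sigma$. Equation \eqref{eq:id1} now gives $n\cdot\nabla_n\Psi=0$ along $\Sigma$. Therefore $\Psi=O(r^2)$, and $(\varphi-H)\cdot\varepsilon=O(r^2)$ by \eqref{eq:D}. By \eqref{eq:current}, the Dirac current $V$ of $\varepsilon$ satisfies:
\[
\cL_Vg=O(r^2)\, ,\qquad \cL_VH=O(r)\, ,\qquad \cL_V\varphi=O(r)\, .
\]
Use the flow of $V$ to identify neighbourhoods of $\Sigma$ in the auxiliary configuration and in the Killing development. The two then have the same two-jet of $g$, and the same one-jets of $H$ and $\varphi$, along $\Sigma$. Hence the Killing development induces the given tensors, and its $\dd H$, $\dd\varphi$, $E$ and $\cR$ vanish along $\Sigma$. Being $t$-independent, they vanish everywhere.

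The function $t$ has timelike gradient, so $\Sigma$ is acausal in $\hM$ and its domain of dependence is a development. In an arbitrary development, $\varepsilon_0$ extends to a Killing spinor by Theorem \ref{thm:compatibility}. Lemmas \ref{lemma:current} and \ref{lemma:flow} then provide the embedding.
\end{proof}

\section{Causal Killing fields on spatially compact space-times}
\label{sec:splitting}

Throughout this section $\Sigma$ is compact and connected, and $\hM=\R\times\Sigma$ carries a $t$-independent Lorentzian metric $g$ and a $t$-independent one-form $\varphi$. We assume that the slices $\{t=\mathrm{const}\}$ are spacelike, that $V=\partial_t$ is future causal, and that:
\begin{equation}
\label{eq:TCC}
\Ric_\varphi(w,w):=\Ric(w,w)+(\nabla_w\varphi)(w)\geq0\qquad\text{for all timelike }w\, .
\end{equation}
We write $p+s$ for the translate of $p\in\hM$ by $s$ along $V$.

The goal is to find a compact totally geodesic hypersurface. When $V$ is null there is no a priori bound for the oscillation of $t$ on a spacelike Cauchy hypersurface, so the usual existence theory for constant mean curvature does not apply. Instead, we solve a discounted equation, in the spirit of \cite{LPV}, and pass to the limit only near a pair of points that maximizes the distance between the solution and one of its translates. The limit turns out to be totally geodesic there, and this allows us to continue it over all of $\Sigma$.

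\subsection{Spacelike graphs}

Let $T=-\alpha\nabla t$ be the future unit normal of the slices. The function $\alpha$ lies between two constants $0<\alpha_-\leq\alpha_+$. The Riemannian metric $g_+=g+2T\otimes T$ is $t$-independent and complete, and we denote its norm by $|\cdot|_+$. Every $t$-independent tensor is bounded for $g_+$, together with each of its derivatives. A future causal vector $w$ satisfies:
\begin{equation}
\label{eq:causal}
|w|_+\leq\sqrt2\,\alpha_+\,\dd t(w)\, ,\qquad \sqrt{-g(w,w)}\leq\alpha_+\,\dd t(w)\, .
\end{equation}
It follows that the slices are Cauchy hypersurfaces. Hence the Lorentzian distance $d$ is finite and continuous, and causally related points are joined by a maximizing geodesic \cite[Chapter 14]{ON}.

The \emph{weighted mean curvature} of a spacelike hypersurface is $\frh=\tr K-\varphi(n)$. Since $V$ is transverse to it, such a hypersurface is locally a graph $\{t=f(x)\}$, with:
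\begin{equation}
\label{eq:normal}
n=-N(\dd t-\dd f)\, ,\qquad N=-g(V,n)>0\, .
\end{equation}
A spacelike graph over all of $\Sigma$ is a Cauchy hypersurface, because $t-f$ increases along future causal curves and $f$ is bounded. In local coordinates on $\Sigma$ we have:
\[
\frh[f]=Nh^{ij}\partial_i\partial_jf+b(x,\dd f)\, ,
\]
where $h$ is the induced metric. This is a quasilinear elliptic operator whose coefficients depend only on $x$ and $\dd f$, and the set of allowed values of $\dd f$ at each point is convex. Consequently the usual \emph{comparison principle} holds: if $f_1\leq f_2$ with equality at $x$, then $\frh[f_1](x)\leq\frh[f_2](x)$, and if in addition $\frh[f_2]\leq\frh[f_1]$ near $x$, then $f_1=f_2$ near $x$.

Let $\nu=-g(n,T)\geq1$. By \eqref{eq:normal}, a bound on $\nu$ confines $\dd f$ to a compact set on which the operator is uniformly elliptic. Given such a bound and a bound on $f$, the H\"older gradient estimate \cite[Theorem 13.6]{GT} and the Schauder estimates give interior bounds for all derivatives of a solution of $\frh[f]=F(f,x)$, for smooth $F$.

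The next lemma is Bartnik's interior gradient estimate \cite{Ba1,Ba2}. We include the proof in order to account for the term $\varphi(n)$.

\begin{lemma}
\label{lemma:gradient}
Let $P$ be a spacelike hypersurface without boundary, and let $F$ and $\rho$ be smooth functions on a neighbourhood of $P$. Assume that $\frh=F$ on $P$, that $P\cap\{\rho\geq0\}$ is compact, and that along $P$:
\[
|F|+|\dd F|_++|\rho|+|\dd\rho|_++|\nabla\dd\rho|_+\leq\Lambda\, ,\qquad g(\nabla\rho,\nabla\rho)\leq-\Lambda^{-1}\, .
\]
Then $\nu\rho^k\leq C$ on $P\cap\{\rho>0\}$, where $k$ and $C$ depend only on $\Lambda$, $g$ and $\varphi$.
\end{lemma}

\begin{proof}
Let $\nabla^P$ and $\Delta$ be the gradient and the Laplacian of $P$, let $(e_i)$ be an orthonormal frame of $P$, and let $T^\top$ be the tangential part of $T$. We have $|n|_+\leq\sqrt2\,\nu$, $|e_i|_+\leq\sqrt2\,\nu$ and $|T^\top|\leq\nu$. From $\tr K=F+\varphi(n)$ we obtain:
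\[
|\tr K|\leq C\nu\, ,\qquad |\nabla^P\tr K|\leq C(\nu^2+\nu|K|)\, .
\]
Differentiating $\nu$ twice gives:
\begin{align*}
e_i(\nu)&=-K(e_i,T^\top)-g(n,\nabla_{e_i}T)\, ,\\
\Delta\nu&=\nu|K|^2-(\dv K)(T^\top)-2K_{ij}\,g(\nabla_{e_i}T,e_j)-g(n,\nabla^2_{e_i,e_i}T)-\tr K\,g(n,\nabla_nT)\, .
\end{align*}
The Codazzi equation reads $\dv K=\dd\tr K+\Ric(n,\cdot)$. Let $\lambda$ be the largest absolute value of an eigenvalue of $K$. We conclude that:
\[
\Delta\nu\geq\nu|K|^2-C(\nu^3+\nu^2|K|)\, ,\qquad |\nabla^P\log\nu|\leq\lambda+C\nu\, .
\]
The Cauchy--Schwarz inequality, applied to the other $m-1$ eigenvalues, gives $|K|^2\geq(1+\frac1m)\lambda^2-(\tr K)^2$. By Young's inequality it follows that:
\begin{equation}
\label{eq:lognu}
\Delta\log\nu\geq\tfrac1{2m}|\nabla^P\log\nu|^2-C\nu^2\, .
\end{equation}
Since $\nabla\rho$ is uniformly timelike, $|n(\rho)|\geq\nu/C$. Therefore:
\[
|\nabla^P\rho|^2=g(\nabla\rho,\nabla\rho)+n(\rho)^2\geq\nu^2/C-C\, ,\qquad |\Delta\rho|=|\nabla\dd\rho(e_i,e_i)+\tr K\,n(\rho)|\leq C\nu^2\, .
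\]
At a positive maximum of $\nu\rho^k$ we have $\nabla^P\log\nu=-k\rho^{-1}\nabla^P\rho$ and $\Delta(\log\nu+k\log\rho)\leq0$. Multiplying the last inequality by $\rho^2$ and using \eqref{eq:lognu}, we obtain:
\[
\Big(\frac{k^2}{2m}-k\Big)(\nu^2/C-C)\leq C(1+k)\nu^2\, ,
\]
for $k\geq 2m$, with $C$ independent of $k$. For large $k$ this bounds $\nu$ at the maximum point.
\end{proof}

Let $\frh_0=\frh[0]\in C^\infty(\Sigma)$ and $\Lambda_0=\max|\frh_0|$. The following is a weighted version of the existence theorems with barriers in \cite{Ge,Ba1}.

\begin{lemma}
\label{lemma:discount}
For every $\mu\in(0,1]$ there is a spacelike graph $\Sigma_\mu=\{t=f_\mu\}$ over $\Sigma$ with $\frh[f_\mu]=\mu f_\mu$ and $|\mu f_\mu|\leq\Lambda_0$.
\end{lemma}

\begin{proof}
Consider the equations $\frh[f]=\mu f+(1-\theta)\frh_0$ for $\theta\in[0,1]$. For $\theta=0$ we have the solution $f=0$. The linearization is elliptic with zeroth-order coefficient $-\mu<0$, hence invertible, so the set of $\theta$ for which a solution exists is open. Comparing a solution with the slices at its maximum and its minimum gives $|\mu f|\leq\Lambda_0$. Lemma \ref{lemma:gradient} with $\rho=t+1+\Lambda_0/\mu$ bounds $\nu$ independently of $\theta$. All derivatives of $f$ are then bounded, so the set is also closed.
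\end{proof}

\subsection{Maximal segments between a graph and its translates}

We begin with a weighted form of a classical comparison argument, cf.\ \cite{Ga}.

\begin{lemma}
\label{lemma:two}
Let $P_0$ and $P_1$ be spacelike hypersurfaces. Suppose that the restriction of $d$ to $P_0\times P_1$ attains its maximum $\ell>0$ at $(p,q)$. Then every maximizing geodesic from $p$ to $q$ is normal to both hypersurfaces, and $\frh_{P_0}(p)\geq\frh_{P_1}(q)$. If $\frh_{P_0}$ and $\frh_{P_1}$ are equal to the same constant, then at every $p'\in P_0$ near $p$:
\[
K=0\, ,\qquad \Ric_\varphi(n,n)=0\, ,\qquad \exp_{p'}(\ell n)\in P_1\, .
\]
\end{lemma}

\begin{proof}
Let $\gamma\colon[0,\ell]\to\hM$ be such a geodesic, with unit speed. By the first and second variation formulas, it is normal to $P_0$ and $P_1$, and neither has a focal point on $\gamma((0,\ell))$ \cite[Chapter 10]{ON}. Move a small neighbourhood of $p$ in $P_0$ to the future, and one of $q$ in $P_1$ to the past, by a distance $\ell/2$ along normal geodesics. We obtain spacelike graphs $\{t=f_0\}$ and $\{t=f_1\}$ through $\gamma(\ell/2)$.

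Near this point we have $f_1\leq f_0$. Otherwise a point of the second graph would lie in the chronological future of a point of the first, and we would obtain a causal curve from $P_0$ to $P_1$ of length greater than $\ell$. Along normal geodesics, the Raychaudhuri equation reads:
\begin{equation}
\label{eq:ray}
\frac{\dd\frh}{\dd\sigma}=-|K|^2-\Ric_\varphi(n,n)\leq0\, .
\end{equation}
Together with the comparison principle at $\gamma(\ell/2)$, this gives:
\[
\frh_{P_0}(p)\geq\frh[f_0]\geq\frh[f_1]\geq\frh_{P_1}(q)\, .
\]
If both weighted mean curvatures equal a constant $a$, then \eqref{eq:ray} gives $\frh[f_0]\leq a\leq\frh[f_1]$ on a neighbourhood. Hence $f_0=f_1$ near the contact point, and $\frh[f_0]=a$ there. So equality holds in \eqref{eq:ray} along the normal geodesics that start near $p$, and these continue as normal geodesics of $P_1$.
\end{proof}

For $s\geq0$, let $\ell_\mu(s)$ be the maximum of $d$ on $\Sigma_\mu\times(\Sigma_\mu+s)$. It is continuous in $s$, and $\ell_\mu(0)=0$. The next estimate is uniform in $\mu$, although the oscillation of $f_\mu$ is not known to be.

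\begin{lemma}
\label{lemma:height}
For $s>0$ we have $\alpha_-s\leq\ell_\mu(s)\leq\alpha_+s$. Every pair $(p,q)$ that realizes $\ell_\mu(s)$ satisfies $0\leq t(q)-t(p)\leq s$.
\end{lemma}

\begin{proof}
Follow the integral curve of $T$ from a lowest point of $\Sigma_\mu$. Along it, $t$ must increase by at least $s$ before it meets the Cauchy hypersurface $\Sigma_\mu+s$. Hence $\ell_\mu(s)\geq\alpha_-s$. For a maximizing pair, Lemma \ref{lemma:two} gives $\mu\,t(p)\geq\mu\,(t(q)-s)$. The upper bound for $\ell_\mu(s)$ now follows from \eqref{eq:causal}.
\end{proof}

Fix $\omega\in(0,1]$, to be chosen below. Let $s_\mu$ maximize $\ell_\mu(s)-s^2/(2\omega)$ over $s\geq0$. Testing with $s=\alpha_-\omega$ shows that the maximum is at least $\alpha_-^2\omega/2$. By Lemma \ref{lemma:height}:
\[
\frac{\alpha_-^2\omega}{2\alpha_+}\leq s_\mu\leq2\alpha_+\omega\, .
\]
Choose a pair $(p_\mu,q_\mu)$ that realizes $\ell_\mu(s_\mu)$. Translate $\Sigma_\mu$ and this pair so that $t(p_\mu)=0$, and call the translated graph $Z_\mu$. On $Z_\mu$ we have $\frh=a_\mu+\mu t$ for a constant $a_\mu$ with $|a_\mu|\leq\Lambda_0$. By Lemma \ref{lemma:height}, the points $p_\mu$ and $q_\mu$ stay in a compact set. Along a sequence $\mu\to0$, which we fix, we may therefore assume that:
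\[
a_\mu\to a\, ,\qquad s_\mu\to s>0\, ,\qquad \ell_\mu(s_\mu)\to\ell\, ,\qquad p_\mu\to p_0\, ,\qquad q_\mu\to q_0\, .
\]
We may also assume that $Z_\mu$ converges to a closed set $Z$ in the sense of Kuratowski. This means that every point of $Z$ is a limit of points of $Z_\mu$, and that every accumulation point of a sequence of points of $Z_\mu$ lies in $Z$. By continuity of $d$, we have $p_0\in Z$, $q_0\in Z+s$ and:
\begin{gather}
d(p_0,q_0)=\ell\, ,\qquad t(q_0)-t(p_0)\leq s\, ,\qquad \alpha_-s\leq\ell\leq\alpha_+s\leq2\alpha_+^2\omega\, ,\label{eq:limit1}\\
d(p,p'+s')-\frac{s'^2}{2\omega}\leq\ell-\frac{s^2}{2\omega}\qquad\forall\,p,p'\in Z\, ,\quad\forall\,s'\geq0\, .\label{eq:limit2}
\end{gather}
In particular $d\leq\ell$ on $Z\times(Z+s)$. We define:
\[
A=\{p\in Z\mid d(p,q)=\ell\ \text{for some }q\in Z+s\}\, .
\]

\begin{lemma}
\label{lemma:A}
The set $A$ is a smooth spacelike graph $\{t=f\}$ over a non-empty open set $U\subset\Sigma$. On $A$ we have:
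\[
K=0\, ,\qquad \Ric_\varphi(n,n)=0\, ,\qquad N=s/\omega\, ,\qquad \exp_p(\ell n)\in Z+s\, .
\]
The $t$-independent extension of $n$ to $\R\times U$ is parallel.
\end{lemma}

\begin{proof}
We have $p_0\in A$. Let $p\in A$, let $q\in Z+s$ satisfy $d(p,q)=\ell$, and let $\gamma\colon[0,\ell]\to\hM$ be a maximizing geodesic from $p$ to $q$.

\emph{Step 1: $Z$ is smooth near $p$.} Take $z=\gamma(\sigma_0)$ with $\sigma_0>0$ small. Then $d(\cdot,z)$ is smooth near $p$, with timelike gradient. For $p'\in Z$ near $p$, the reverse triangle inequality gives $d(p',z)+\ell-\sigma_0\leq d(p',q)\leq\ell$, that is, $d(p',z)\leq\sigma_0$. Choose coordinates $y$ centred at $p$, and on the ball $B=\{|y|<r\}$ define:
\[
\rho=d(\cdot,z)-\sigma_0-|y|^2+\tfrac12r^2\, .
\]
For small $r$ the gradient of $\rho$ is timelike on $\overline B$. We have $\rho(p)=r^2/2$, and $\rho\leq-r^2/2$ on $Z\cap\partial B$. Hence $\rho<0$ on $Z_\mu\cap\partial B$ for small $\mu$, and $Z_\mu\cap B\cap\{\rho\geq0\}$ is compact. By Lemma \ref{lemma:gradient}, the function $\nu$ of $Z_\mu$ is bounded on a fixed neighbourhood of $p$, uniformly in $\mu$.

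Since $p$ is a limit of points of $Z_\mu$, the functions that define the graphs $Z_\mu$ are then uniformly bounded and uniformly Lipschitz on a fixed ball $B'\subset\Sigma$ around the projection of $p$. By the interior estimates, a subsequence converges smoothly on $B'$. Thus $Z\cap(\R\times B')$ is a smooth spacelike graph with $\frh=a$. Reversing the roles of past and future, the same holds for $Z+s$ near $q$.

\emph{Step 2: rigidity near $p$.} Apply the second part of Lemma \ref{lemma:two} to these two pieces of $Z$ and $Z+s$. We obtain $\gamma'(0)=n(p)$. Moreover, every $p'\in Z$ near $p$ satisfies $K=0$, $\Ric_\varphi(n,n)=0$ and $\exp_{p'}(\ell n)\in Z+s$. The last property implies $p'\in A$. Hence $A$ is a smooth graph over an open set.

\emph{Step 3: $N$ is constant.} Since $V$ is Killing, $-g(V,\gamma')$ is constant and equal to $N(p)$. For small $\theta$ of either sign, the curve $\sigma\mapsto\gamma(\sigma)+\theta\sigma/\ell$ joins $p$ to $q+\theta$ and has length $\ell+N(p)\theta+O(\theta^2)$. By \eqref{eq:limit2}, this length is at most $\ell+s\theta/\omega+O(\theta^2)$. Therefore $N(p)=s/\omega$.

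\emph{Step 4: $n$ is parallel.} We have $\nabla_Xn=0$ for $X\in TA$. The invariant extension of $n$ satisfies $\nabla_Vn=\nabla_nV$. The Killing equation gives $g(\nabla_nV,n)=0$ and:
\[
g(\nabla_nV,X)=-g(\nabla_XV,n)=X(N)+g(V,\nabla_Xn)=0\, .
\]
Since $V$ is transverse to $A$, it follows that $\nabla n=0$ along $A$, and hence on $\R\times U$.
\end{proof}

\begin{lemma}
\label{lemma:global}
If $\omega$ is small enough, then $U=\Sigma$.
\end{lemma}

\begin{proof}
Let $C_0$ be a bound for the difference between the Levi-Civita connections of $g$ and $g_+$. Parallel transport for $g$ along a curve of $g_+$-length $L$ changes $|\cdot|_+$ by a factor of at most $e^{C_0L}$. Let $\gamma$ be a maximizing unit-speed geodesic from $p_0$ to $q_0$. By \eqref{eq:causal} and \eqref{eq:limit1}, its $g_+$-length is at most $2\sqrt2\,\alpha_+^2$, and $\dd t(\gamma')\leq s/\ell\leq1/\alpha_-$ at some point of $\gamma$. Hence $|n(p_0)|_+\leq C_1$, with $C_1$ independent of $\omega$.

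Let $L$ be the diameter of the slice $\{0\}\times\Sigma$, and set $C_2=C_1e^{C_0L}$. By compactness of $\Sigma$ and translation invariance, there is $\sigma_*>0$ such that every geodesic whose initial velocity satisfies $|w|_+\leq C_2$ is defined on $[0,\sigma_*]$. This number does not depend on $\omega$. We choose $\omega$ with $2\alpha_+^2\omega\leq\sigma_*$, so that $\ell\leq\sigma_*$.

Let $x(r)$, $r\in[0,1]$, be a smooth path in $\Sigma$ of length at most $L$ that starts at the projection of $p_0$. Suppose that it first leaves $U$ at $r_*$. For $r<r_*$, the field $n$ is parallel along the curve $(0,x(r))$. Hence $|n|_+\leq C_2$ along this curve, and $n$ converges to a unit timelike vector as $r\uparrow r_*$. By \eqref{eq:normal} we have $\dd f=\dd t+n/N$ with $N$ constant, so $f(x(r))$ converges as well.

The points $p(r)=(f(x(r)),x(r))\in A$ thus converge to a point $p_*\in Z$, and their normals converge to a vector $n_*$ with $|n_*|_+\leq C_2$. Since $\ell\leq\sigma_*$, the points $\exp_{p(r)}(\ell n)\in Z+s$ converge to $q_*=\exp_{p_*}(\ell n_*)$. Then $q_*\in Z+s$ and $d(p_*,q_*)=\ell$. So $p_*\in A$ and $x(r_*)\in U$, which is a contradiction. Every point of $\Sigma$ is the endpoint of such a path, and hence we conclude.
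\end{proof}

\begin{thm}
\label{thm:splitting}
Let $(M,g)$ be a connected space-time of dimension at least three with a compact Cauchy hypersurface $\Sigma$ and a nowhere vanishing causal Killing field $V$. Let $\varphi$ be a one-form with $\cL_V\varphi=0$ that satisfies \eqref{eq:TCC}. Then the extension $\hM\supset M$ of Lemma \ref{lemma:flow} is isometric to a product:
\[
(\R\times\Sigma\, ,\ -\dd\tau^2+h)
\]
on which $\Ric_\varphi(\partial_\tau,\partial_\tau)=0$ and $g(V,\partial_\tau)$ is constant. If $V$ is complete, then $M=\hM$.
\end{thm}

\begin{proof}
Changing its sign if necessary, we assume that $V$ is future directed. Condition \eqref{eq:TCC} holds on $\hM$ by invariance, so we are in the setting of this section. By Lemmas \ref{lemma:A} and \ref{lemma:global} there is a parallel, $t$-independent, unit timelike vector field $n$ on $\hM$, with $\Ric_\varphi(n,n)=0$ and $N=-g(V,n)$ constant. By \eqref{eq:normal}, its dual one-form is $-\dd\tau$, where $\tau=N(t-f)$. The field $n$ is complete because it is bounded for $g_+$. Its flow defines the desired isometry from $\R\times A$ onto $\hM$.
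\end{proof}

\section{Compact supersymmetric initial data and their moduli}
\label{sec:moduli}

\subsection{Rigidity}

\begin{thm}
\label{thm:rigidity}
Let $(M,g,H,\varphi)$ be a supersymmetric NS-NS solution with a compact Cauchy hypersurface $\Sigma$. Then the Killing development of its initial datum, which contains $M$ as an open subset, is isomorphic to:
\begin{equation}
\label{eq:product}
\big(\R\times\Sigma\, ,\ -\dd\tau^2+h\, ,\ H_\Sigma\, ,\ \psi\,\dd\tau+\varphi_\Sigma\big)\, ,
\end{equation}
where $\psi$ is a constant, the forms $H_\Sigma$ and $\varphi_\Sigma$ on $\Sigma$ are closed, and:
\begin{equation}
\label{eq:static}
\Ric^h+\nabla^h\varphi_\Sigma=\tfrac12H_\Sigma\circ H_\Sigma\, ,\quad \delta H_\Sigma+\iota_{\varphi_\Sigma}H_\Sigma=0\, ,\quad \delta\varphi_\Sigma+|\varphi_\Sigma|^2=|H_\Sigma|^2+\psi^2\, .
\end{equation}
Every Killing spinor of $M$ extends to a $\tau$-independent Killing spinor of \eqref{eq:product}.
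\end{thm}

\begin{proof}
For a timelike vector $w$, the two-form $\iota_wH$ lives on the Euclidean space $w^\perp$. Hence $\Ric_\varphi(w,w)=\frac12|\iota_wH|^2\geq0$, with equality only if $\iota_wH=0$. By Lemma \ref{lemma:current}, Theorem \ref{thm:splitting} applies to the Dirac current. It gives the product metric, and $\iota_nH=0$ for $n=\partial_\tau$. Since $H$ is closed, it is pulled back from $\Sigma$.

As $n$ is parallel, $\Ric(n,\cdot)=0$, and the first equation in \eqref{eq:NS} gives $\nabla\varphi(n,\cdot)=0$. The tensor $\nabla\varphi$ is symmetric, so $\psi=\varphi(n)$ is constant and $\cL_n\varphi=0$. The system \eqref{eq:NS} now reduces to \eqref{eq:static}. Killing spinors extend by Theorem \ref{thm:compatibility}, and they satisfy $\nabla_n\varepsilon=\nabla^+_n\varepsilon=0$.
\end{proof}

The first two equations in \eqref{eq:static} define a steady generalized Ricci soliton. The product \eqref{eq:product} is geodesically complete, hence inextendible. By Theorem \ref{thm:existence}, it is therefore the Killing development, and the maximal development, of the admissible datum induced on any of its Cauchy hypersurfaces by any of its Killing spinors.

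\begin{cor}
\label{cor:exact}
In the situation of Theorem \ref{thm:rigidity}, suppose that $\varphi$ is exact. Then $H=0$, $\varphi=0$, and $(\Sigma,h)$ is Ricci-flat and has a non-zero parallel spinor.
\end{cor}

\begin{proof}
Write $\varphi_\Sigma=\dd\phi$. The last equation in \eqref{eq:static} reads $-\delta\dd(e^{-\phi})=e^{-\phi}(|H_\Sigma|^2+\psi^2)$. Integrating over $\Sigma$ gives $H_\Sigma=0$ and $\psi=0$, and then $\phi$ is constant. The Killing spinor restricts to a parallel section of $S|_\Sigma$, which is a sum of at most two copies of the spinor bundle of $\Sigma$.
\end{proof}

\begin{remark}
For $m=3$ we recover the rigidity theorem of \cite{Sh2}. A non-zero spinor has trivial stabilizer in $\mathrm{Spin}(3)$, so $\nabla^+$ is flat on $\Sigma$. The first two equations in \eqref{eq:static} then say that $\nabla^+\varphi_\Sigma=0$, whence $\iota_{\varphi_\Sigma}H_\Sigma=0$. If $\varphi_\Sigma\neq0$, this forces $H_\Sigma=0$. If $\varphi_\Sigma=0$, the last equation in \eqref{eq:static} does. So $H=0$ and $h$ is flat.
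\end{remark}

\begin{ep}
\label{ep:hopf}
In higher dimensions neither the curvature nor $H$ need vanish, as quotients of the five-brane throat of \cite{CHS} show. Let $\Sigma=S^3\times S^1\times T^{m-4}$, with the unit round metric on $S^3$ and flat metrics on the other factors, and let $\theta$ be arc length on $S^1$. For $\psi\in\R$ set:
\[
H=2\,\mathrm{vol}_{S^3}\, ,\qquad \varphi=\psi\,\dd\tau+\sqrt{4+\psi^2}\,\dd\theta\, .
\]
Then \eqref{eq:static} holds, and $\nabla^+$ has a global parallel frame. In this frame $\varphi-H$ is a constant endomorphism of the spinor space with square $|\varphi|^2-|H|^2=0$. Its kernel is non-zero and consists of Killing spinors.
\end{ep}

\begin{remark}
Theorem \ref{thm:splitting} applies to other supergravities with a compact Cauchy hypersurface.
\begin{itemize}
\item In heterotic supergravity with a positive definite gauge algebra, the Einstein equation acquires a Yang--Mills term that contributes a positive multiple of $|\iota_wF|^2$ to $\Ric_\varphi(w,w)$. Killing spinors still satisfy \eqref{eq:KSE}, and the proof that $V$ preserves $g$ and $\varphi$ does not use $\dd H=0$. So the metric of a supersymmetric solution is an open subset of a static product, with $\iota_nH=0$ and $\iota_nF=0$.
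\item In eleven-dimensional supergravity, the Dirac current of a Killing spinor is a nowhere vanishing causal Killing field \cite{GP}. For a unit timelike vector $w$, the Einstein equation gives $\Ric(w,w)=\frac13|\iota_wG|^2+\frac16|G|_{w^\perp}|^2$, where $G$ is the four-form. So the metric of a supersymmetric solution is an open subset of a static product, with $G=0$.
\end{itemize}
\end{remark}

\subsection{The moduli space of admissible initial data}

We topologize the admissible data on a compact manifold $\Sigma$ by smooth convergence of the tensors $(h,K,H_\Sigma,c,\varphi_\Sigma,\psi)$ and of the components $(N,Y)$ of the Dirac current. For given tensors, the possible spinors form a finite-dimensional vector space for each of the finitely many spin structures. Hence we disregard them when counting moduli.

\begin{definition}
Two admissible data are \emph{isomorphic} if a diffeomorphism of $\Sigma$ maps the tensors of one to those of the other. They are \emph{equivalent} if their Killing developments are isomorphic as time-oriented triples $(g,H,\varphi)$. A datum is \emph{static} if $K=0$, $c=0$ and $\psi$ is constant.
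\end{definition}

For compact $\Sigma$, two data are thus equivalent precisely when they are induced on two Cauchy hypersurfaces of the same maximal solution.

\begin{thm}
\label{thm:moduli}
Let $\Sigma$ be compact and connected.
\begin{enumerate}
\item Every admissible datum is equivalent to a static one, which is unique up to isomorphism.
\item Every admissible datum has a neighbourhood whose elements are all equivalent to members of a family of static data that is parametrized by a subset of a finite-dimensional vector space.
\item The isomorphism classes contained in one equivalence class are the orbits of a finite-dimensional Lie group acting on a non-empty open subset of $C^\infty(\Sigma)$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) The slices of \eqref{eq:product} carry static data, and they are translates of each other. We claim that every Cauchy hypersurface with constant $\frh$, and in particular every one that carries a static datum, is a slice. Such a hypersurface is a graph over $\Sigma$, and the slices have $\frh=-\psi$. Comparison at the maximum and the minimum of $\tau$ shows that the constant is $-\psi$. By the comparison principle, the set on which $\tau$ is maximal is then open, and the claim follows.

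(2) Fix an admissible datum $\frd_0$. The Killing development depends continuously on the datum. In that of $\frd_0$, a static slice is a graph $\{t=f_0\}$ with $\frh[f_0]=a_0$ constant. The linearization of $(f,a)\mapsto\frh[f]-a$ at $(f_0,a_0)$ is:
\[
(w,a')\mapsto N\big(\Delta_hw-\varphi_\Sigma(\nabla^hw)\big)-a'\, ,
\]
where $N$, $h$ and $\varphi_\Sigma$ refer to the static slice. On pairs with $\int w=0$ this operator has index zero between H\"older spaces, and it is injective by the maximum principle. By the implicit function theorem, the Killing development of every $\frd$ near $\frd_0$ contains a graph of constant $\frh$ that depends continuously on $\frd$. By the claim above, this graph is a static slice. It therefore suffices to consider solutions $z=(h,H,\varphi,\psi)$ of \eqref{eq:static} near a given one $z_0=(h_0,H_0,\varphi_0,\psi_0)$. We now omit the subscript $\Sigma$.

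After applying a diffeomorphism close to the identity we may assume that $\delta_{h_0}h=0$. This is the affine form of Ebin's slice theorem \cite{Eb}. It follows from the implicit function theorem, since $\xi\mapsto\delta_{h_0}\cL_\xi h_0$ is elliptic and has the same image as $\delta_{h_0}$. Then $z$ is a zero of the smooth map:
\[
\Phi(z)=\big(\Ric^h+\nabla^h\varphi-\tfrac12H\circ H,\ \delta_{h_0}h,\ \dd H,\ \delta H+\iota_\varphi H,\ \dd\varphi,\ \delta\varphi+|\varphi|^2-|H|^2-\psi^2\big)\, .
\]
We regard $h$ as an element of $C^{2,1/2}$ and $H$, $\varphi$ as elements of $C^{1,1/2}$. The second component of $\Phi$ takes values in $C^{1,1/2}$ and the others in $C^{0,1/2}$.

Let $\Phi'$ be the derivative of $\Phi$ at $z_0$. The Schauder estimates for $\dd+\delta$ control $\dot H$ and $\dot\varphi$ by $\Phi'\dot z$ and weaker norms of $\dot z$. The linearized Ricci tensor equals $-\frac12\Delta\dot h-\frac12\nabla\dd\tr\dot h$, up to derivatives of $\delta_{h_0}\dot h$ and lower-order terms. So the Schauder estimates for $\Delta$ control first $\tr\dot h$ and then $\dot h$. By interpolation:
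\[
\|\dot z\|\leq C\big(\|\Phi'\dot z\|+\|\dot z\|_{C^0}\big)\, .
\]
Hence $\ker\Phi'$ is finite-dimensional, and $\|\dot z\|\leq C(\|\Phi'\dot z\|+\|\Pi\dot z\|)$ for a bounded projection $\Pi$ onto $\ker\Phi'$. If $z_1$ and $z_2$ are zeros of $\Phi$ close enough to $z_0$, then $\|\Phi'(z_1-z_2)\|\leq\frac1{2C}\|z_1-z_2\|$. Therefore $\|z_1-z_2\|\leq2C\|\Pi(z_1-z_2)\|$. Thus $z\mapsto\Pi(z-z_0)$ is a bi-Lipschitz embedding of the zeros of $\Phi$ near $z_0$ into $\ker\Phi'$.

(3) Up to isomorphism, the data in one equivalence class are those induced on the spacelike graphs over $\Sigma$ in \eqref{eq:product}. These graphs form a non-empty open subset of $C^\infty(\Sigma)$. Suppose that two of them carry isomorphic data. Transporting the spinor by the isomorphism, we obtain two realizations of \eqref{eq:product} as the Killing development of one datum. Hence an automorphism of \eqref{eq:product} maps one graph to the other. The converse is clear, and the automorphisms form a closed subgroup of the isometry group.
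\end{proof}

Compactness cannot be replaced by completeness, in any dimension.

\begin{ep}
\label{ep:waves}
Let $a\in C^\infty_c(\R)$, and on $\R^2\times T^{m-1}$ consider the plane wave:
\[
g=-2\,\dd u\,\dd v+e^{2a(u)}\dd x_1^2+\dd x_2^2+\cdots+\dd x_{m-1}^2\, ,\qquad H=0\, ,\qquad \varphi=b(u)\,\dd u\, ,
\]
where $b'=a''+a'^2$. The form $\dd u$ is null and parallel, and $\Ric=-(a''+a'^2)\,\dd u^2$. So \eqref{eq:NS} holds. In the coframe $(\dd u,\dd v,e^a\dd x_1,\dd x_2,\dots)$, the connection form takes values in multiples of $\dd u\wedge\dd x_1$. Hence the constant spinors with $\dd u\cdot\varepsilon=0$ are Killing spinors, with Dirac current proportional to $\partial_v$.

Since $a$ is bounded, $\Sigma=\{u+v=0\}$ is a complete Cauchy hypersurface. An isometry between two such metrics with non-zero Ricci tensor preserves the parallel line $\R\,\dd u$, so it acts affinely on $u$. Thus the tensor $(a''+a'^2)\,\dd u^2$, up to affine changes of $u$, is an invariant. This tensor determines $a$, because $a$ vanishes near $-\infty$. Therefore $\R\times T^{m-1}$ carries an infinite-dimensional family of inequivalent complete admissible data.
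\end{ep}

Theorem \ref{thm:main} now follows from Theorems \ref{thm:compatibility}, \ref{thm:existence}, \ref{thm:rigidity} and \ref{thm:moduli}, together with Corollary \ref{cor:exact} and Example \ref{ep:waves}. These results reduce the classification of spatially compact supersymmetric NS-NS solutions to that of the compact supersymmetric solutions of the elliptic system \eqref{eq:static}. When $\varphi_\Sigma$ is not exact and $m\geq4$, the latter is a separate problem in Riemannian geometry, which we have not addressed.

\end{document}
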